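\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,xspace}
\spnewtheorem{RULE}{Reduction Rule}{\bfseries}{\upshape}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BPBVD}{\textsc{Bounded $\cP$-Block Vertex Deletion}\xspace}
\newcommand{\collapse}{$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$\xspace}
\let\Oldendproof\endproof
\def\endproof{\qed\Oldendproof}

\title{Tight kernels for vertex deletion to graphs with bounded blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \BPBVD, one must delete at most $k$ vertices of a graph so that every remaining block belongs to the class $\cP$ and has at most $d$ vertices. Bonnet, Brettell, Kwon and Marx gave a kernel with $\cO(k^2d^7)$ vertices when $\cP$ is block-hereditary and recognizable in polynomial time. Under the same hypotheses, we give a kernel with $\cO(k^2d)$ vertices and $\cO(k^2d^2)$ edges. Unless \collapse, both bounds are essentially optimal in this generality, for every polynomial relation between $k$ and $d$. The lower bound on the size holds for arbitrary compressions. The lower bound on the number of vertices holds for kernels that, like ours, do not increase the parameters.
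\end{abstract}

\section{Introduction}

Many vertex deletion problems ask for a graph whose blocks all have a prescribed form. Allowing only single edges gives \textsc{Feedback Vertex Set}, and also allowing cycles, or complete graphs, gives deletion to cactus graphs or to complete-block graphs. Bonnet, Brettell, Kwon and Marx~\cite{BBKM} studied these problems in a common framework. A class $\cP$ is \emph{block-hereditary} if, for every induced subgraph $H$ of a member of $\cP$, all blocks of $H$ having an edge belong to $\cP$. It is \emph{non-degenerate} if some member has an edge. They introduced the following problem.

\medskip\noindent
\fbox{\parbox{0.97\linewidth}{
\BPBVD\hfill\textbf{Parameter:} $d$, $k$\\
\textbf{Input:} A graph $G$ and integers $d\ge1$ and $k\ge0$.\\
\textbf{Question:} Can at most $k$ vertices be deleted from $G$ so that every remaining block with an edge lies in $\cP$ and has at most $d$ vertices?}}
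\medskip

Their main theorem concerns non-degenerate block-hereditary classes recognizable in polynomial time. It gives an algorithm running in time $2^{\cO(k\log d)}n^{\cO(1)}$ and a kernel with $\cO(k^2d^7)$ vertices. They showed that the running time is optimal under the Exponential Time Hypothesis, and raised the question of whether the kernel can be improved.

\paragraph{\bf Related Work.}
We know of no better kernel for the general problem. In~\cite{BBKM}, the factor $d^7$ is lowered to $d^6$ when $\cP$ contains all biconnected graphs, and to $d^3$ or $d^4$ in the complete-block and cactus cases. Kernels for complete-block graphs without a bound on the block size appear in~\cite{AKLS,KK}.

If components take the place of blocks and only their size is restricted, there are kernels with $\cO(kd)$ vertices, due to Xiao~\cite{Xiao} and Casel et al.~\cite{Casel}. The case $d=2$ of our problem is \textsc{Feedback Vertex Set}. It has a kernel with $\cO(k^2)$ vertices and edges~\cite{Iwata,Thomasse}, and none of size $\cO(k^{2-\varepsilon})$ unless \collapse~\cite{DvM}. For this case, a recent preprint~\cite{FVS} reduces the number of vertices to $\widetilde\cO(k^{5/3})$.

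\paragraph{\bf Our Contribution.}
We make the number of vertices linear in $d$.

\begin{theorem}\label{thm:main}
For every non-degenerate block-hereditary class $\cP$ recognizable in polynomial time, \BPBVD has a kernel with $\cO(k^2d)$ vertices and $\cO(k^2d^2)$ edges. The kernelization is deterministic and increases neither $k$ nor $d$.
\end{theorem}

This also improves the three specialized kernels of~\cite{BBKM}. The hidden constants are large but do not depend on $\cP$. Both bounds are essentially tight.

\begin{theorem}\label{thm:lower}
There is a class $\cP$ satisfying the hypotheses of Theorem~\ref{thm:main} such that the following holds for every rational $\alpha>0$ and every $\varepsilon>0$. Unless \collapse, even on instances with $d=\Theta(k^\alpha)$, \BPBVD has
\begin{enumerate}[\rm (i)]
\item no compression into $\cO((k^2d^2)^{1-\varepsilon})$ bits, and
\item no kernel with $\cO((k^2d)^{1-\varepsilon})$ vertices that increases neither $k$ nor $d$.
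\end{enumerate}
\end{theorem}

The class in Theorem~\ref{thm:lower} is constructed for the purpose, and some familiar classes need fewer edges (Corollary~\ref{cor:special}). Part (ii) makes no claim for constant $d$.

The kernel of~\cite{BBKM} starts from an approximate solution of size $\cO(kd)$ and bounds one degree at a time. We instead find a set $X$ of size $\cO(k)$, not necessarily a solution, such that a constant fraction of $G-X$ consists of small pieces with at most two neighbors. We match the vertices of these pieces to $\cO(k^2)$ \emph{pairs} of vertices, with $\cO(d)$ vertices for each pair. An exchange argument then shows that the surplus can be discarded.

We borrow several ideas. The use of an expansion to force one of two vertices into the solution is due to Thomass\'e~\cite{Thomasse}, and Lemma~\ref{lem:degree} sharpens its adaptation in~\cite{BBKM}. Crowns whose heads consist of sets of vertices were used by Abu-Khzam~\cite{AK}. Lemma~\ref{lem:vote} is a form of the local ratio technique~\cite{BYE}, and Lemma~\ref{lem:sep} is a weak form of the decompositions in~\cite{Casel,Xiao}. The lower bound selects an instance by its row and column, as in Dell and Marx~\cite{DM}.

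Sections~\ref{sec:prelim} and~\ref{sec:vote} collect our tools. In Section~\ref{sec:shrink} we shrink a graph given a system of pieces, and in Section~\ref{sec:find} we find such a system. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:kernel} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a vertex set $C$, we write $N_G(C)$ and $N_G[C]$ for its open and closed neighborhoods, and $C+x$ for $C\cup\{x\}$. A set is \emph{connected} if it induces a connected graph, and components are identified with their vertex sets. A graph is \emph{biconnected} if it is connected and has no cut vertex; \emph{blocks} are the maximal biconnected subgraphs. We often use two facts. A block contains every path between two of its vertices. If $C$ is connected and $x\notin C$, then all edges between $x$ and $C$ lie in one block.

A \emph{kernelization} is a polynomial-time map to equivalent instances of the same problem, of size bounded in terms of the parameters. A \emph{compression} may instead output an instance of any fixed language.

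Fix a class $\cP$ as in Theorem~\ref{thm:main} and an instance $(G,d,k)$ with $n$ vertices. For $d=1$ the problem is \textsc{Vertex Cover}, and Buss's kernel has $\cO(k^2)$ vertices and edges~\cite{Cygan}. If $k=0$ or $k\ge n$, now or after a reduction, we solve the instance directly. A value $d>n$ can be lowered to $n$. So we assume $1\le k<n$ and $2\le d\le n$.

A graph is \emph{admissible} if each of its blocks with an edge lies in $\cP$ and has at most $d$ vertices. Admissibility passes to induced subgraphs. Since $K_2\in\cP$, an inadmissible block is $2$-connected. A \emph{solution} is a set $S$, of any size, such that $G-S$ is admissible, and $\tau(G)$ is the minimum size of a solution. A vertex is \emph{forced} if it lies in every solution of size at most $k$. The following rule is clearly \emph{safe}, that is, it preserves the answer.

\begin{RULE}[Forced vertex rule]\label{rule:forced}
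If a vertex has been found to be forced, delete it and decrease $k$ by $1$.
\end{RULE}

To \emph{tie} two vertices is to join them by two new paths, each with $d$ internal vertices.

\begin{lemma}\label{lem:tie}
Let $G'$ arise from $G$ by tying every pair in a set $\Gamma$. Then $\tau(G')$ is the minimum size of a solution of $G$ that meets every pair in $\Gamma$.
\end{lemma}
\begin{proof}
After such a solution is deleted from $G'$, all remaining new edges are bridges. Conversely, a solution of $G'$ meets the new cycle of each pair. Replace each of its new vertices by a vertex of the corresponding pair.
\end{proof}

For a connected set $C$ and distinct $a,b\in N(C)$, let $W_C(a,b)$ be the set of vertices of $C$ that lie on an $ab$-path with all internal vertices in $C$. It can be computed in polynomial time using Menger's theorem.

\begin{lemma}\label{lem:path}
Let $C$ be connected, $x\in N(C)$ and $q\in C$.
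\begin{enumerate}[\rm (i)]
\item If $q\in W_C(a,b)$, then $q\in W_C(x,z)$ for some $z\in\{a,b\}\setminus\{x\}$.
\item Let $B$ be a biconnected subgraph with $V(B)\not\subseteq C+x$. Suppose that $q\in V(B)$, or that $x\notin V(B)$ and some path in $G[C+x]$ runs from $x$ through $q$ to $B$. Then $q\in W_C(x,z)$ for some $z\in V(B)\setminus\{x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), assume $x\notin\{a,b\}$ and fix an $ab$-path witnessing $q\in W_C(a,b)$. Take a shortest path in $G[C+x]$ from $x$ to its interior, and continue along it through $q$.

For (ii), suppose first that $q\in V(B)$. The claim is clear if $B$ is an edge, so let $B$ be $2$-connected. If $B$ has two vertices outside $C$, then Menger's theorem gives $a,b\in V(B)$ with $q\in W_C(a,b)$, and (i) applies. If it has just one, say $z$, then $z\ne x$, and the argument for (i) applies to a cycle through $q$ and $z$.

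Now let $q\notin V(B)$. If the given path meets $B$ before $q$, then $q$ lies on an ear of $B$ inside $C$. Add the ear to $B$ and use the first case. Otherwise, follow the path to its first vertex in $B$, and continue within $B$ to the first vertex outside $C$.
\end{proof}

We use the expansion lemma~\cite{Thomasse} in the following standard form.

\begin{lemma}\label{lem:exp}
Given a bipartite graph with parts $A,B$ and an integer $\lambda\ge1$, one can find a set $U\subseteq B$ with $|B\setminus U|\le\lambda|A|$ such that the vertices $a\in N(U)$ have pairwise disjoint sets $P_a\subseteq N(a)\cap U$ of size $\lambda$. This takes time polynomial in $|A|+|B|+\lambda$.
\end{lemma}
\begin{proof}
Replace each vertex of $A$ by $\lambda$ copies and take a maximum matching. Let $U$ consist of the vertices of $B$ reachable by alternating paths from unmatched vertices of $B$. All of $B\setminus U$ is matched, and each copy adjacent to $U$ is matched into $U$.
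\end{proof}

\section{Voting}\label{sec:vote}

The next lemma lets us approximate an unknown set $S$ by repeated votes.

\begin{lemma}\label{lem:vote}
For every subset $X$ of a finite set $V$, let $\omega_X\colon V\to\mathbb Q_{\ge0}$ vanish on $X$ and have total at most $1$. Put $X_i=\{v:\sum_{0\le j<i}\omega_{X_j}(v)\ge1\}$ for $i\ge0$. Then $|X_i|\le i$, and for all $S\subseteq V$ and $t\ge1$ there is $i<t$ with $\omega_{X_i}(S)\le2|S|/t$.
\end{lemma}
\begin{proof}
The first $i$ rounds distribute weight at most $i$. An element receives nothing more once it has collected $1$, so it collects less than $2$ altogether.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $J$ be a graph with non-negative integer vertex weights $w$, and let $r,\rho\ge1$ be integers. Call a component \emph{heavy} if its weight exceeds $\rho$. In polynomial time, one can either
\begin{enumerate}[\rm (i)]
\item find a set $Z$ with $|Z|\le4r$ such that the heavy components of $J-Z$ have total weight at most $4r\rho$, or
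\item conclude that $J-S$ has a heavy component whenever $|S|\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $Z$, let $m$ be the total weight of the heavy components of $J-Z$, and choose a rooted spanning tree of each. A vertex is \emph{big} if its subtree has weight more than $\rho$. Each vertex $v$ of these trees gives $w(v)/m$ to its lowest big ancestor, possibly itself. This defines $\omega_Z$. We compute $X_0,\dots,X_{4r-1}$ as in Lemma~\ref{lem:vote} and return the first with $m\le4r\rho$. If there is none, we report (ii).

Suppose that $|S|\le r$ and $J-S$ has no heavy component. Fix $Z$ with $m>4r\rho$, and let $F$ be its forest. For each $s\in S\cap V(F)$, discard the subtree of $s$ if $s$ is not big, and discard the component of $F-S$ containing the parent of $s$, if there is one. This discards weight at most $2r\rho$.

A remaining vertex of $S$ is big and votes for itself. Any other remaining vertex lies in a component of $F-S$ with no child in $S$. This component is a whole subtree of weight at most $\rho$, and its parent is a big vertex of $S$, which gets the vote. Hence $\omega_Z(S)\ge1-2r\rho/m>1/2$. By Lemma~\ref{lem:vote}, this cannot happen in all $4r$ rounds.
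\end{proof}

\section{Shrinking a System of Pieces}\label{sec:shrink}

Set $L=2^{16}d$. Let $Q$ be a connected set in a graph $H$ such that $|Q|\le L$ and $H[N_H[Q]]$ is admissible. We call $Q$ a \emph{pendant} of $H$ if $|N_H(Q)|\le1$. We call it a \emph{strand} if $N_H(Q)=\{y,y'\}$ and $|W_Q(y,y')|>d$. The vertices $y,y'$ are the \emph{ends} of the strand, $W_Q(y,y')$ is its \emph{spine}, and the size of the spine is its \emph{length}.

The spine and the ends together form a chain $B_1,\dots,B_m$ of blocks of $H[N_H[Q]]$. Let $c_i$ be the common vertex of $B_i$ and $B_{i+1}$, and put $c_0=y$ and $c_m=y'$. For $i+2\le j$, let $Q[i,j]$ be the component of $H-\{c_i,c_j\}$ containing $c_{i+1}$. This is a subset of $Q$ with neighborhood $\{c_i,c_j\}$. It contains all vertices of $B_{i+1},\dots,B_j$ other than $c_i$ and $c_j$.

For a strand $K$ of length at least $6d$, choose $i$ least and $j$ greatest such that each of $B_1\cup\dots\cup B_i$ and $B_{j+1}\cup\dots\cup B_m$ has more than $d$ vertices. These two unions are the \emph{handles} of $K$, and $K[i,j]$ is its \emph{core}. Each handle has fewer than $2d$ vertices. So the core is a strand of length at least $2d$ whose ends lie in $K$.

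A \emph{system} in $G$ is a pair $(X,\cQ)$, where $X\subseteq V(G)$, of one of two kinds.
\begin{itemize}
\item In a \emph{pendant system}, $\cQ$ consists of pairwise disjoint and non-adjacent pendants of $G-X$. Its \emph{gain} is $\sum_{Q\in\cQ}|Q|$.
\item In a \emph{strand system}, $\cQ$ consists of the cores of pairwise disjoint strands of $G-X$ of length at least $6d$. Its \emph{gain} is $d|\cQ|$.
\end{itemize}

\begin{proposition}\label{prop:shrink}
Given a system $(X,\cQ)$ of gain $g$, one can compute in polynomial time an equivalent instance with at most $n-g+\cO(h^2d)$ vertices, where $h=k+|X|$, without increasing $k$ or $d$.
\end{proposition}

Fix the system and put $H=G-X$. The members of $\cQ$ are \emph{pieces}, and $Y$ is the set of vertices of $H$ in no piece. For a piece $Q$, write $\partial Q=N_H(Q)\subseteq Y$. The \emph{candidates} are all vertices of the pieces in a pendant system, and the spine vertices of the pieces in a strand system.

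\subsection{Regions and Labels}

For $x\in X$, let $A_x$ be the union of the sets $W_Q(x,y)$ over all pieces $Q$ adjacent to $x$ and all $y\in\partial Q$. We shall choose a set $Z_x\subseteq Y$, and call the components of $H-Z_x$ the \emph{$x$-regions}. Every piece lies in an $x$-region, and all neighbors of an $x$-region lie in $X\cup Z_x$. For $z\in(X\cup Z_x)\setminus\{x\}$, let $W(x,z)$ be the set of candidates $q$ such that the piece containing $q$ is adjacent to $x$, and $q\in W_C(x,z)$ for the $x$-region $C$ containing $q$.

\begin{lemma}\label{lem:regions}
For $x\in X$, one can in polynomial time either conclude that $x$ is forced, or find $Z_x\subseteq Y$ and a set $M_x$ of $\cO(kd)$ vertices such that
\begin{enumerate}[\rm (R1)]
\item every $x$-region contains at most $2L$ vertices of $A_x$;
\item if an $x$-region $C$ contains a piece that is adjacent to $x$ and not contained in $M_x$, then $G[C+x]$ is admissible;
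\item $W(x,z)\subseteq M_x$ for all but at most $12k$ vertices $z\in Z_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $J$ from $H[Y]$ by joining the ends of each piece that is a strand. Give $y\in Y$ the weight $\sum_{Q:\,y\in\partial Q}|A_x\cap Q|$.

Suppose that $S$ is a solution with $|S|\le k$ and $x\notin S$. A piece is \emph{damaged} if $S$ meets it or, in a strand system, meets the strand of which it is the core. Let $S^*$ consist of $S\cap Y$ and the sets $\partial Q$ of all damaged pieces, so $|S^*|\le3k$. We claim that every component $C^*$ of $J-S^*$ has weight at most $2L$.

Suppose not, and let $C$ be the union of $C^*$ and the pieces adjacent to it. These pieces are undamaged, so $C$ is a connected set of $G-S$. At least two of them, say $Q$ and $Q'$, are adjacent to $x$. In a pendant system, every vertex of $A_x\cap C$ therefore lies on a cycle through $x$ in $G[C+x]$. These cycles lie in one block, which is too large. In a strand system, take a path in $C$ from a neighbor of $x$ in $Q$ to one in $Q'$. It traverses a handle of the strand around $Q$, and together with $x$ it forms a cycle. The block of $G-S$ containing this cycle contains the whole handle, and again is too large. This proves the claim.

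Apply Lemma~\ref{lem:sep} with $r=3k$ and $\rho=2L$. In outcome (ii), $x$ is forced by the claim, so assume that we get a set $Z$. The vertex $x$ is also forced if $G[C+x]$ is inadmissible for more than $k$ components $C$ of $H-Z$, or for more than $k$ pieces $C$. Assume that neither happens.

Call a component $C$ of $H-Z$ \emph{exceptional} if $G[C+x]$ is inadmissible or $|A_x\cap C|>2L$. Unless $C$ is a single piece, $C\cap Y$ is a component of $J-Z$ of weight at least $|A_x\cap C|$. Hence the exceptional components contain at most $24kL+2kL$ vertices of $A_x$. Let $M_x$ consist of these vertices and of the pieces $Q$ for which $G[Q+x]$ is inadmissible. Let $Z_x$ consist of $Z$ and all vertices of $Y$ in exceptional components.

The $x$-regions are the non-exceptional components and the pieces inside exceptional components. This gives (R1) and (R2). A vertex $z\in Z_x\setminus Z$ is adjacent only to regions of the second kind, which gives (R3).
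\end{proof}

Reduction Rule~\ref{rule:forced} does not change $H$ when applied to a vertex of $X$. So we may assume that $Z_x$ and $M_x$ have been found for every $x\in X$. Put $M=\bigcup_xM_x$. A \emph{label} is a pair $(x,z)$ with $W(x,z)\not\subseteq M$. By (R3), there are $\cO(h^2)$ labels.

Join each label $(x,z)$ to the candidates in $W(x,z)\setminus M$, and apply Lemma~\ref{lem:exp} with $\lambda=10L$ to the labels and the candidates outside $M$. We obtain a set $U$, disjoint from $M$, that contains all but $\cO(h^2d)$ candidates. Let $\Gamma$ be the set of labels $(x,z)$ for which $W(x,z)$ meets $U$. These labels have pairwise disjoint sets $P_{xz}\subseteq W(x,z)\cap U$ of size $10L$.

\begin{lemma}\label{lem:label}
Let $q\in U$ lie in a piece adjacent to $x\in X$, and let $C$ be the $x$-region containing $q$. Then $G[C+x]$ is admissible. If $B$ satisfies the hypotheses of Lemma~\ref{lem:path}(ii), then $(x,z)\in\Gamma$ for some $z\in V(B)$.
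\end{lemma}
\begin{proof}
The first statement is (R2). For the second, Lemma~\ref{lem:path}(ii) gives $z\in V(B)$ with $q\in W(x,z)$.
\end{proof}

By the first statement, the hypothesis $V(B)\not\subseteq C+x$ holds automatically when $B$ is an inadmissible induced subgraph of $G$.

\subsection{The Exchange Argument}

\begin{lemma}\label{lem:exchange}
Every minimum solution of $G$ meets every pair in $\Gamma$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum solution, and suppose that the set $\Gamma_S$ of pairs in $\Gamma$ missed by $S$ is non-empty. Consider $(x,z)\in\Gamma_S$ and $q\in P_{xz}$, and let $Q$ and $C$ be the piece and the $x$-region containing $q$. Call $q$ \emph{exposed} if some path in $G[C+x]$ runs from $x$ through $q$ to $S\setminus Q$, and \emph{sheltered} otherwise.

\medskip\noindent
(1) \emph{At most $4L|\Gamma_S|$ vertices are exposed.}

Fix $x$, and suppose that $\delta\ge1$ labels in $\Gamma_S$ begin with $x$. In each $x$-region $C$ containing an exposed vertex of these labels, choose one such vertex $q_C$. Let $s_C\in S\cap C$ be the end of a path witnessing that $q_C$ is exposed. Obtain $S'$ from $S$ by removing every $s_C$ and adding the $\delta+1$ vertices of these labels.

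An inadmissible block $B$ of $G-S'$ would contain some $s_C$. Lemma~\ref{lem:label}, applied to $q_C$, would give $(x,z)\in\Gamma$ with $z\in V(B)$. As $z\in X\cup Z_x$, it was not removed from $S$. Thus $z\notin S$, so $(x,z)\in\Gamma_S$ and $z\in S'$, a contradiction. Hence $S'$ is a solution, and at most $\delta+1\le2\delta$ regions were chosen.

An exposed vertex in a piece $Q$ lies in $W_Q(a,b)$ for some $a,b\in\partial Q+x$. By Lemma~\ref{lem:path}(i), it lies in $A_x$. Now (1) follows from (R1) by summing over $x$.

\medskip\noindent
(2) \emph{A sheltered vertex $q\in P_{xz}$ lies on an $xz$-path that has its interior in $C$ and avoids $S\setminus Q$.}

Let $C'$ be the component of $G[C]-(S\setminus Q)$ containing $Q$. As $q\in W_C(x,z)$, we have $q\in W_{C'}(a,b)$, where each of $a,b$ is $x$, $z$, or a vertex of $(C\cap S)\setminus Q$. By Lemma~\ref{lem:path}(i), we may take $a=x$. Then $b=z$, because $q$ is sheltered.

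\medskip\noindent
(3) \emph{Let $P$ be a set of more than $3L$ sheltered vertices of $P_{xz}$. Obtain $S_P$ from $S$ by removing the vertices of all pieces that meet $P$. Then $P+x$ lies in one block of $G-S_P$.}

By (2), it suffices to find two internally disjoint $xz$-paths in $G-S_P$. If $P$ meets two $x$-regions, then (2) provides them. Otherwise, by (R1), more than $L$ vertices of $P$ lie outside $A_x$. Each of them lies in $W_Q(a,b)$ for its piece $Q$ and some $a,b\in\partial Q\cup\{x,z\}$, and hence in $W_Q(x,z)$ by Lemma~\ref{lem:path}(i). They occupy at least two pieces, which gives the two paths.

\medskip
By (3), each label has at most $3L$ sheltered vertices in pieces that $S$ misses. Call a label \emph{rich} if it has more than $3L$ sheltered vertices in total. Let $\cR$ be the set of pieces that meet $S$ and contain a sheltered vertex of a rich label. Every label in $\Gamma_S$, rich or not, has at most $3L$ sheltered vertices outside these pieces. By (1),
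\[
L|\cR|\ \ge\ (10L-4L-3L)|\Gamma_S|\ =\ 3L|\Gamma_S|.
\]
Now obtain $S'$ from $S$ by removing the vertices of the pieces in $\cR$ and adding both vertices of every label in $\Gamma_S$. Then $|S'|<|S|$. So $G-S'$ has an inadmissible block $B$, and $B$ meets some $Q\in\cR$.

Let $q\in Q$ be a sheltered vertex of a rich label $(x,z)$. By (3), some biconnected subgraph $B_0$ contains $q$ and $x$ and avoids $S\cap(X\cup Y)$. Let $x'\in X\setminus S$ be a neighbor of $Q$ other than $x$. Since $B_0$ contains $x$, Lemma~\ref{lem:label} applies to $x'$ and $B_0$. It gives $(x',z')\in\Gamma$ with $z'\in V(B_0)$. This label lies in $\Gamma_S$, so $x'\in S'$. As also $x\in S'$, all neighbors of $Q$ in $G-S'$ lie in $\partial Q$.

The graph $G[Q\cup\partial Q]$ is admissible and $B$ is $2$-connected, so $Q$ must be a strand with both ends in $B$. Since $Q\cap S'=\emptyset$, the block $B$ contains the spine of $Q$, and in particular $q$. Lemma~\ref{lem:label} gives $(x,z'')\in\Gamma$ with $z''\in V(B)$. No vertex of $X\cup Y$ was removed from $S$, so this label lies in $\Gamma_S$. Thus $z''\in S'$, a contradiction.
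\end{proof}

\subsection{Two Reduction Rules}

\begin{RULE}[Pendant rule]\label{rule:pendant}
For a pendant system, delete $U$ and tie every pair in $\Gamma$.
\end{RULE}

\begin{lemma}
Reduction Rule~\ref{rule:pendant} is safe.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:tie} and~\ref{lem:exchange}, it suffices to show that a solution $S$ of $G-U$ meeting every pair in $\Gamma$ is a solution of $G$. An inadmissible block $B$ of $G-S$ would contain some $q\in U$, in a piece $Q$. If $Q$ has no neighbor in $X\setminus S$, then $B$ lies in the admissible graph $G[Q\cup\partial Q]$. If it has one, then Lemma~\ref{lem:label} gives a pair in $\Gamma$ missed by $S$. Both are impossible.
\end{proof}

The second rule turns strands into pendants. In a strand system, let $Q$ be a piece with $|U\cap Q|>d$. Choose $i$ least such that $U$ meets $B_{i+1}-c_i$, and $j$ greatest such that $U$ meets $B_j-c_j$. Then $j\ge i+2$, and $D_Q=Q[i,j]$ is a strand whose spine contains $U\cap Q$. The edges between $D_Q$ and its ends are its \emph{links}.

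\begin{RULE}[Strand rule]\label{rule:strand}
For each piece $Q$ with $|U\cap Q|>d$, delete the links of $D_Q$ and join its ends by a new path with $d$ internal vertices, its \emph{bypass}. Then tie every pair in $\Gamma$.
\end{RULE}

\begin{lemma}
Reduction Rule~\ref{rule:strand} is safe.
\end{lemma}
\begin{proof}
Let $G_1$ be the resulting graph without the ties. By Lemmas~\ref{lem:tie} and~\ref{lem:exchange}, it suffices to prove $\tau(G-S_0)=\tau(G_1-S_0)$ for every $S_0\subseteq X\cup Y$ meeting all pairs in $\Gamma$. Put $G_0=G-S_0$. Call $D=D_Q$ \emph{open} if it has a neighbor $x\in X\setminus S_0$. In that case the following holds.

\medskip\noindent
($*$) \emph{Every block of $G_0$ containing a link of $D$ is admissible and has no vertex in $X\setminus\{x\}$.}
\medskip

Indeed, such a block contains $B_{i+1}$ or $B_j$, and hence a vertex of $U\cap Q$. As $S_0$ meets every pair in $\Gamma$, Lemma~\ref{lem:label} places the block inside the admissible graph $G[C+x]$, where $C$ is the $x$-region containing $Q$.

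Let $G_0'$ arise from $G_0$ by deleting the links and adding the bypasses of the open sets only. We first show that all bypass edges of $G_0'$ are bridges. Suppose that a cycle uses the bypass of $D$, and replace every other bypass on it by a path through the corresponding strand. We obtain a path $R$ in $G_0$ that joins the ends of $D$ and uses no link of $D$. If $R$ avoids $D$, then the links and the spine of $D$ lie in one block, contrary to ($*$). Otherwise, the vertex of $R$ before its first visit to $D$ and the vertex after its last visit are distinct vertices of $X$. Each lies on a cycle through a link of $D$. By ($*$) both equal $x$, a contradiction.

Thus each $2$-connected block $B$ of $G_0'$ is a subgraph of a block $B'$ of $G_0$. If $B'$ lost no edge, then $B=B'$. Otherwise, by ($*$), $B'$ is admissible and has at most one vertex in $X$. The two endpoints of a deleted link cannot both lie in $B$, since every path between them in $G_0'$ passes through $X$. So $B$ is an induced subgraph of $B'$ and is admissible. Inadmissible blocks of $G_0$ lose no edge. Hence $G_0$ and $G_0'$ have the same inadmissible blocks, and $\tau(G_0)=\tau(G_0')$.

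Finally, treat the remaining sets $D$ one at a time. Such a set has no neighbors other than its ends. Both before and after the change, some minimum solution avoids $D$ and the interior of the bypass: such vertices can be exchanged for an end of $D$, or dropped if an end lies in $S_0$. A set avoiding these vertices is a solution of either graph exactly when it is a solution of the rest of the graph and leaves no path there between the ends of $D$. So $\tau$ is unchanged.
\end{proof}

\begin{proof}[of Proposition~\ref{prop:shrink}]
The ties add $\cO(h^2d)$ vertices. For a pendant system we have $|U|\ge g-\cO(h^2d)$, so Reduction Rule~\ref{rule:pendant} suffices.

For a strand system we have $|U|\ge2d|\cQ|-\cO(h^2d)$. Suppose that Reduction Rule~\ref{rule:strand} changes $p$ pieces, so that the bypasses add $pd$ vertices. In the new graph, $X$ and the sets $D_Q$ form a pendant system of gain at least $|U|-d(|\cQ|-p)$. Apply the pendant case to it. In total, the number of vertices drops by at least $|U|-d|\cQ|-\cO(h^2d)\ge g-\cO(h^2d)$.
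\end{proof}

\section{Finding a System of Pieces}\label{sec:find}

\begin{proposition}\label{prop:find}
There are a constant $c$ and a polynomial-time algorithm that, on a \textsc{Yes}-instance with $n\ge ck^2d$, finds a system $(X,\cQ)$ with $|X|\le2^{19}k$ and gain at least $2^{-18}n$.
\end{proposition}

We first locate pieces in the graph left by a solution. Put $\ell=L/16=2^{12}d$. The \emph{weight} of a block $B$ is $|V(B)|-1$.

\begin{lemma}\label{lem:structure}
An admissible graph $F$ with $n'$ vertices has either disjoint pendants covering at least $n'/2$ vertices, or at least $n'/L$ disjoint strands of length at least $\ell$.
\end{lemma}
\begin{proof}
Root each component at a vertex. For a block $B$ with an edge, its \emph{top} $t_B$ is its vertex nearest the root. Let $F_B$ be the component of $F-t_B$ containing $B-t_B$, and call $B$ \emph{large} if $|F_B|>L$. Take the components of $F$ with at most $L$ vertices and, in the other components, the maximal sets $F_B$ with $B$ not large. These are disjoint pendants. They cover everything except at most $n'/L$ roots and the non-top vertices of large blocks. Assume that they cover fewer than $n'/2$ vertices.

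The large blocks form a rooted forest in which the parent of $B$ is the block having $t_B$ as a non-top vertex. This forest has at most $n'/L$ leaves. So at most $2n'/L$ of its nodes do not have exactly one child, and the other nodes form at most $2n'/L$ paths. Cut each path into runs of weight between $\ell+1$ and $\ell+d$, leaving a remainder of weight at most $\ell$. The runs have total weight at least
\[
n'/2-(1+2d+2\ell)\,n'/L\ \ge\ n'/4,
\]
so there are at least $n'/(8\ell)=2n'/L$ of them.

For a run, let $B$ be its highest block and $B'$ the child of its lowest block. Take the component of $F-\{t_B,t_{B'}\}$ containing the other vertices of the run. It lies in $F_B\setminus F_{B'}$, so these components are disjoint. At most $n'/L$ of them have more than $L$ vertices, and the others are strands of length at least $\ell$.
\end{proof}

A vertex $v$ of $G$ is a \emph{hub} if there are more than $(k+3)L$ paths from $v$ to distinct other vertices such that no vertex except $v$ lies on more than $L$ of them. The set $T$ of hubs can be computed by maximum flows.

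\begin{lemma}\label{lem:hubs}
Let $|S|\le k$, and consider a family of disjoint pendants or strands of $G-S$. No member contains a hub. The members with a neighbor in $S\setminus T$ have at most $k(k+3)L$ vertices in total.
\end{lemma}
\begin{proof}
Let $v$ lie in a member $Q$, and consider paths from $v$ as above. At most $L$ of them end in $Q$. The others meet $N_G(Q)$, which has at most $k+2$ vertices. So $v\notin T$. If $s\in S$ is adjacent to members with more than $(k+3)L$ vertices in total, then paths through these members show that $s\in T$.
\end{proof}

\begin{proof}[of Proposition~\ref{prop:find}]
For the analysis, fix a solution $S$ with $|S|\le k$, and apply Lemma~\ref{lem:structure} to $G-S$. Call a member of the resulting family \emph{clean} if all its neighbors in $S$ are hubs. If $c$ is large enough, then by Lemma~\ref{lem:hubs} one of the two cases below holds. Each case uses Lemma~\ref{lem:vote} with $V=T$. The algorithm runs both procedures, tries every set $X_i$ produced, and returns a system of largest gain.

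\medskip\noindent
\emph{Case 1: clean pendants cover at least $n/3$ vertices.}
Given $X\subseteq T$, each vertex $q\notin T$ chooses a largest family of at most two paths in $G-X$ from $q$ to $T\setminus X$ that share only $q$ and have no internal vertex in $T$. It gives $1/(2n)$ to the end of each. With $t=24k$, Lemma~\ref{lem:vote} yields a set $X$ for which at most $n/6$ vertices vote for a vertex of $S$. Let $q$ be any other vertex of a clean pendant $Q$. We show that $q$ lies in a pendant of $G-X$.

If $Q$ has no neighbor in $S\setminus X$, then $Q$ is such a pendant. Otherwise let $s\in S\setminus X$ be a neighbor of $Q$. It is a hub, so $q$ chose at least one path. No chosen path ends in $S$, so each leaves $Q$ through the only neighbor $y$ of $Q$ outside $S$, and does not return. Hence $q$ chose exactly one path $R$. By Menger's theorem, some vertex $u\ne q$ meets all paths in $G-X$ from $q$ to $T\setminus X$. It lies on $R$ and in $Q+s$, so $u\in Q$. The component of $G-X-u$ containing $q$ has no hub. It does not contain $y$ either, because the part of $R$ from $y$ onwards avoids $u$. So this component lies in $Q$, and it is a pendant of $G-X$.

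Thus the pendants of $G-X$ cover at least $n/6$ vertices. List them by decreasing size, and greedily select pairwise disjoint and non-adjacent ones. Suppose that $Q_2$ is rejected because of $Q_1$, and $Q_2\not\subseteq Q_1$. Then each of the two contains the only neighbor of the other. So $Q_1\cup Q_2$ is a component of $G-X$, at least half of which is covered by $Q_1$. The selected pendants therefore give a system of gain at least $n/12$.

\medskip\noindent
\emph{Case 2: there are at least $n/(2L)$ clean strands of length at least $\ell$.}
Call a strand of $G-T$ \emph{short} if it has length at least $6d$ and at most $256d$ vertices. By trying all pairs of ends, compute a maximal family $\cK$ of disjoint short strands. We claim that every clean strand $Q$ contains a member of $\cK$ whose neighbors in $T$ all lie in $S$.

Let $B_1,\dots,B_m$ be the chain of $Q$. From $B_2,\dots,B_{m-1}$ we can cut $512$ runs of weight between $6d+1$ and $7d$. The corresponding sets $Q[i,j]$ are disjoint. They are strands of $G-T$, because $Q$ is clean and contains no hub. As $|Q|\le256\cdot256d$, at least $256$ of them are short, and each of these meets a member of $\cK$.

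A member $K$ of $\cK$ contains at most $42$ of these sets. It meets at most two others, since each of those contains an end of $K$. So at least three members of $\cK$ meet $Q[1,m-1]$. One of them avoids $c_1$ and $c_{m-1}$, and hence lies in $Q[1,m-1]$. Its neighbors in $G$ lie in $Q\cup S$, which proves the claim.

Given $X\subseteq T$, each member of $\cK$ with a neighbor in $T\setminus X$ gives $d/n$ to one such neighbor. With $t=2^{19}k$, Lemma~\ref{lem:vote} yields a set $X$ for which at most $2^{-18}n/d$ members vote for a vertex of $S$. By the claim, at least $2^{-17}n/d$ members can vote for nothing else. So at least $2^{-18}n/d$ members have no neighbor in $T\setminus X$. They are strands of $G-X$, and their cores form the required system.
\end{proof}

\section{The Kernel}\label{sec:kernel}

The last two propositions control the number of vertices. It remains to control the number of edges.

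\begin{lemma}\label{lem:degree}
For a vertex $v$, one can in polynomial time either conclude that $v$ is forced, or delete all but $\cO(kd)$ edges at $v$ and tie $v$ to at most $4k$ vertices, without changing $\tau$.
\end{lemma}
\begin{proof}
Give weight $1$ to the neighbors of $v$ and weight $0$ to the other vertices of $G-v$. If a solution $S$ avoids $v$, then every component of $G-v-S$ has weight less than $d$. Apply Lemma~\ref{lem:sep} with $r=k$ and $\rho=d$. Unless it shows that $v$ is forced, we get a set $Z$. Call a component $C$ of $G-v-Z$ \emph{tame} if $G[C+v]$ is admissible. If more than $k$ components are not tame, then $v$ is forced. Otherwise all but $\cO(kd)$ neighbors of $v$ lie in tame components, with fewer than $d$ in each.

Join $z\in Z$ to the neighbors of $v$ in the tame components adjacent to $z$. Lemma~\ref{lem:exp} with $\lambda=3d$ gives a set $U$, its neighborhood $Z'\subseteq Z$, and sets $P_z$. Let $\cC$ be the family of components meeting $U$; all their neighbors lie in $Z'+v$. Delete the edges from $v$ to the members of $\cC$, and tie $v$ to every vertex of $Z'$.

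For a set containing $v$ or all of $Z'$, the deleted edges do not affect whether it is a solution. By Lemma~\ref{lem:tie}, it therefore suffices to show that every minimum solution $S$ of $G$ is such a set. Suppose that $v\notin S$ and $Z''=Z'\setminus S\ne\emptyset$. For $z\in Z''$, the vertices of $P_z$ in components missed by $S$ lie either in one tame component or in one block of $G-S$. So there are at most $d$ of them. Hence $S$ meets at least $2|Z''|$ members of $\cC$. Replacing $S\cap\bigcup\cC$ by $Z''$ gives a smaller solution, a contradiction.
\end{proof}

\begin{proposition}\label{prop:edges}
An instance with $n$ vertices can be transformed in polynomial time into an equivalent one with $n+\cO(k^2d)$ vertices and $\cO(nd+k^2d)$ edges, without increasing $k$ or $d$.
\end{proposition}
\begin{proof}
Let $V_0$ be the set of vertices of degree more than $k+nd/k$. An admissible graph with at most $n$ vertices has at most $nd/2$ edges. So in a \textsc{Yes}-instance we have $|V_0|\le2k$, and at most $nd/2+k(k+nd/k)$ edges avoid $V_0$. If either bound fails, we answer \textsc{No}. Otherwise we apply Lemma~\ref{lem:degree}, or Reduction Rule~\ref{rule:forced}, once to each $v\in V_0$. Each application leaves $\cO(kd)$ original edges at $v$ and adds $\cO(kd)$ vertices and edges.
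\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $c'\ge c$ be a sufficiently large constant. While $n\ge c'k^2d$, run the algorithm of Proposition~\ref{prop:find}. If it does not return a system as described there, answer \textsc{No}. Otherwise, Proposition~\ref{prop:shrink} gives an equivalent instance with at most $(1-2^{-18})n+\cO(k^2d)<n$ vertices. So we reach $\cO(k^2d)$ vertices in polynomial time. Finally, apply Proposition~\ref{prop:edges}.
\end{proof}

For two of the classes considered in~\cite{BBKM}, fewer edges suffice.

\begin{corollary}\label{cor:special}
There is a kernel with $\cO(k^2d)$ vertices and
\begin{enumerate}[\rm (i)]
\item $\cO(k^2d)$ edges, if $\cP$ consists of $K_2$ and the cycles;
\item $\cO(k^2d\min\{k,d\})$ edges, if $\cP$ contains all biconnected graphs.
\end{enumerate}
\end{corollary}
\begin{proof}
A cactus graph has at most $3n/2$ edges, so for (i) we may replace $nd$ by $3n$ in the proof of Proposition~\ref{prop:edges}. For (ii), repeatedly delete from the kernel an edge $uv$ whose endpoints are joined by $k+2$ other internally disjoint paths. This does not change the vertex sets of the blocks of $G-S$ when $|S|\le k$. In the end there is no $(k+3)$-connected subgraph. By Mader's theorem, a graph of average degree at least $4r$ has an $(r+1)$-connected subgraph~\cite[Theorem~1.4.3]{Diestel}. So the average degree is $\cO(k)$.
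\end{proof}

\section{A Tight Lower Bound}\label{sec:lower}

We use the following special case of the Complementary Witness Lemma.

\begin{lemma}[Dell and van Melkebeek~\cite{DvM}]\label{lem:dvm}
Let $t$ be a polynomially bounded positive integer function. Suppose that a polynomial-time algorithm maps any $t(s)$ graphs on $s$ vertices to a string of $\cO(t(s))$ bits, which belongs to a fixed language exactly when one of the graphs is $3$-colorable. Then \collapse.
\end{lemma}

We construct a class in which a block with $\cO(d)$ vertices can store $d^2$ bits, and membership tests a certificate against these bits.

For a binary $p\times p$ matrix $A$, the \emph{gadget} $J(A)$ consists of a path $w_0w_1\dots w_{6p+3}$, the edge $w_0w_{6p+3}$, and the edges $w_{6i-3}w_{6j}$ with $A_{ij}=1$. It is bipartite. Its first and last \emph{terminals} are $w_0$ and $w_{6p+3}$. A bit is regarded as a $1\times1$ matrix.

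For $p\ge2$ and a string $\beta$ of $m\ge1$ bits, the \emph{necklace} of $(A,\beta)$ is built from $J(A),J(\beta_1),\dots,J(\beta_m)$. Join the last terminal of each gadget to the first terminal of the next by a path of length $3$. Then join the last terminal of $J(\beta_m)$ to the first terminal of $J(A)$ by a \emph{closing path} of length $6p+4m$. Every odd cycle passes through all gadgets, so a shortest one has length $g=6p+8m+1$. The necklace has $12p+16m+3=2g+1$ vertices.

Necklaces can be recognized, and $(A,\beta)$ recovered, in polynomial time. Indeed, the edges incident with vertices of degree $2$ form a Hamiltonian cycle. The closing path is the unique longest path whose internal vertices have degree $2$. Starting from it, the edges between terminals delimit the gadgets, and $p\ge2$ fixes the direction.

A necklace is \emph{accepting} if the following holds. We have $\beta=1^s0\gamma\iota$, where $s\ge1$, $|\gamma|=2s$, and $\iota$ is a binary number. When $A$ is read row by row and cut into strings of length $s^2$, numbered from $0$, string number $\iota$ exists and is the adjacency matrix of a graph. Finally, $\gamma$ encodes a proper $3$-coloring of that graph, with two bits per vertex.

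Write $\operatorname{og}(B)$ for the length of a shortest odd cycle of $B$, with $\operatorname{og}(B)=\infty$ if $B$ is bipartite. Define
\[
\cP=\{B:|V(B)|\le2\operatorname{og}(B)\}\ \cup\ \{\text{accepting necklaces}\}.
\]
Deleting vertices cannot decrease $\operatorname{og}$, so every proper induced subgraph of a member of $\cP$ lies in the first set. Hence $\cP$ is hereditary, and so block-hereditary. It contains $K_2$ and is recognizable in polynomial time. A necklace lies in $\cP$ exactly when it is accepting.

\begin{proof}[of Theorem~\ref{thm:lower}]
Choose integers $a,b\ge2$ with $b/a=\alpha$ and $\varepsilon(a+b)\ge1$. Consider $t=s^{2a+2b-2}$ graphs on $s\ge2$ vertices. Put $p=s^b$, and pack their adjacency matrices into $p\times p$ matrices $A_{uv}$, for $1\le u,v\le s^a$, with $s^{2b-2}$ graphs in each. Let $m=3s+1+\lceil\log_2s^{2b-2}\rceil$. We consider the strings $\beta$ of length $m$ that begin with $1^s0$.

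For $0\le r\le m$, create vertex sets $I_r$ and $O_r$. Both $I_0$ and $O_0$ are copies of $\{1,\dots,s^a\}$. For $r\ge1$, the set $O_r$ has one vertex, and $I_r$ has one vertex for each possible value of $\beta_r$. For all $u\in I_r$ and $v\in O_r$, add a gadget with its first terminal adjacent to $u$ and its last terminal adjacent to $v$. This gadget is $J(A_{uv})$ if $r=0$, and the gadget of the bit represented by $u$ otherwise.

Join $O_{r-1}$ completely to $I_r$ for $1\le r\le m$. Attach a path of $6p+4m-3$ new vertices to the vertex of $O_m$, and join its last vertex to all of $I_0$. Set
\[
d=12p+16m+3,\qquad k=\sum_{r=0}^m\bigl(|I_r|+|O_r|-2\bigr),
\]
and tie every two vertices that lie in the same set $I_r$ or in the same set $O_r$.

By Lemma~\ref{lem:tie} and the choice of $k$, this is a \textsc{Yes}-instance exactly when the graph without ties has a solution that keeps one vertex of each $I_r$ and each $O_r$, and deletes nothing outside these sets. Any such deletion leaves the necklace of some $(A_{uv},\beta)$ as a block with exactly $d$ vertices. Every choice of $u$, $v$ and $\beta$ arises in this way. The other blocks are bridges or unused gadgets, and are admissible. Thus the answer is \textsc{Yes} exactly when one of these necklaces is accepting, that is, when one of the $t$ graphs is $3$-colorable.

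We have $k=\Theta(s^a)$ and $d=\Theta(s^b)$. So $d=\Theta(k^\alpha)$ and
\[
(k^2d^2)^{1-\varepsilon}=\cO\bigl(s^{2(a+b)(1-\varepsilon)}\bigr)=\cO(t).
\]
Lemma~\ref{lem:dvm} now gives (i).

For (ii), apply the supposed kernelization and then Proposition~\ref{prop:edges}. The result can be written with
\[
\cO\Bigl(\bigl((k^2d)^{1-\varepsilon}d+k^2d\bigr)\log(kd)\Bigr)
\]
bits. Since $d=\Theta(k^\alpha)$ and $\alpha>0$, this is $\cO((k^2d^2)^{1-\varepsilon'})$ for some $\varepsilon'>0$, contrary to (i).
\end{proof}

\end{document}
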